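\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Divergence of Riesz means for elliptic operators]{On almost everywhere divergence of Riesz means associated with elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{42B08, 42B15, 42B25}

\begin{abstract}
For $1<p<2$, the eigenfunction expansion of an $L^p$ function with respect to a homogeneous constant coefficient elliptic operator on $\T^n$ is almost everywhere Riesz summable of every order greater than $(n-1)(1/p-1/2)$. We prove that this classical index is best possible for the class of such operators in every dimension $n\ge 3$. We also show that the smaller index conjectured by Tao for the Laplacian fails for an explicit fourth order operator with positively curved level surfaces when $n\ge 11$.
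\end{abstract}

\maketitle

\section{Introduction}

A basic problem about multiple Fourier series is to find how much smoothing is needed for the expansion of an $L^p$ function to converge almost everywhere. For spherical summation and $p\ge2$, the critical order was found by Carbery, Rubio de Francia and Vega \cite{crv} in the setting of Fourier integrals. For $1<p<2$ there is a long-standing gap between the necessary and the sufficient conditions, both for the Laplacian and for general elliptic operators. The surveys \cite{ain} and \cite{aap} describe the history.

By an \textit{elliptic symbol of order $m$} we mean a real homogeneous polynomial $P$ of degree $m>0$ on $\R^n$ that is positive away from the origin. The Riesz means of $f\in L^1(\T^n)$ associated with $P$ are
\begin{align*}
S_t^{\lambda}f(x)=\sum_{\nu\in\Z^n}\Big(1-\frac{P(\nu)}{t}\Big)_+^{\lambda}\hat f(\nu)e^{2\pi i\nu\cdot x},\qquad t>0,\ \lambda\ge0.
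\end{align*}
The following sufficient condition is due to Stein for $P(\xi)=|\xi|^2$ and to Ashurov for general $P$.

\begin{theoremA}[\cite{st1}, \cite{ash}; see also \cite{aap}]
Let $P$ be an elliptic symbol and let $1<p<2$. If
\begin{align}\label{classical}
\lambda>(n-1)\Big(\frac1p-\frac12\Big),
\end{align}
then $S_t^\lambda f\to f$ almost everywhere as $t\to\infty$ for every $f\in L^p(\T^n)$.
\end{theoremA}

For the Laplacian, (\ref{classical}) is not expected to be sharp. Tao \cite{tao1} showed that it is necessary that $\lambda$ be at least
\begin{align}\label{taoindex}
\max\Big\{0,\ \frac{2n-1}{2p}-\frac n2\Big\},
\end{align}
and conjectured that every larger $\lambda$ is sufficient. In particular, every $\lambda>0$ should suffice at $p=2-1/n$. In the plane, (\ref{classical}) has been improved by Tao \cite{tao2} and by Li and Wu \cite{lw1}, \cite{lw2}. The recent proof of the local smoothing conjecture by OpenAI (see \cite{wang}) settles the question of norm convergence for the Laplacian, but the index for that question is different from (\ref{taoindex}). To our knowledge, the literature contains no necessary condition stronger than (\ref{taoindex}) for any elliptic symbol.

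In this paper we show that when $n\ge3$, no improvement of (\ref{classical}) is possible in the generality of Theorem A. For an even integer $m=2\mu$, write $\xi=(\xi',\xi_n)$ and define
\begin{align}\label{Pm}
P_m(\xi)=A\xi_n^m+\int_0^1\big(s|\xi'|^2-\xi_1\xi_n\big)^{\mu}s^{\mu-1}\,ds.
\end{align}
This is a homogeneous polynomial of degree $m$, and $P_m(\xi',0)=|\xi'|^m/m$. By compactness of the unit sphere, $P_m$ is an elliptic symbol once $A$ is large enough. We fix such an $A$.

\subsection*{Notation}
We write $e(s)=e^{2\pi is}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. Tori have measure one. Constants implicit in $\lesssim$, $\gtrsim$, $\approx$ and $O(\cdot)$ may depend on $n$, $P$, $p$, $\lambda$ and on fixed cutoff functions.

\medskip

The main theorem is as follows.

\begin{theorem}\label{mainthm}
Let $n\ge3$, let $m\ge 2$ be even and let $P=P_m$. If $1<p<2$ and
\begin{align*}
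0\le\lambda<(n-1)\Big(\frac1p-\frac12\Big)-\frac{2}{m+2},
\end{align*}
then there is $f\in L^p(\T^n)$ with $\limsup_{t\to\infty}|S_t^\lambda f|=\infty$ almost everywhere.
\end{theorem}

Letting $m\to\infty$ and using Theorem A, we obtain the exact index for the whole class.

\begin{corollary}\label{maincor}
Let $n\ge3$ and $1<p<2$. The infimum of those $\lambda$ for which $S_t^\lambda f\to f$ almost everywhere, for every elliptic symbol $P$ and every $f\in L^p(\T^n)$, equals $(n-1)(1/p-1/2)$.
\end{corollary}

Thus for every $p\in(1,2)$, however close to $2$, some elliptic operator has divergent Riesz means of positive order in $L^p$. At $p=2-1/n$, Theorem \ref{mainthm} gives divergence for some $\lambda>0$ when $n=3$ and $m\ge10$, and when $n\ge4$ and $m\ge8$.

The proof of Theorem \ref{mainthm} uses lines having high order of contact with the level surfaces of $P_m$. One might therefore expect (\ref{taoindex}) to be the correct index whenever these surfaces are positively curved. This is false already for order four.

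\begin{theorem}\label{quarticthm}
Let $n\ge11$ and let
\begin{align}\label{quartic}
P(\xi,\zeta)=\big(|\xi|^2+|\zeta|^2\big)^2-\tfrac12|\zeta|^4,\qquad(\xi,\zeta)\in\R^{n-9}\times\R^9.
\end{align}
Then $P$ is an elliptic symbol, and all principal curvatures of $\{P=1\}$ are positive. If $1<p<2$ and
\begin{align}\label{quarticindex}
0\le\lambda<\Big(n-\frac{63}{22}\Big)\Big(\frac1p-\frac12\Big)-\frac{17}{88},
\end{align}
then there is $f\in L^p(\T^n)$ with $\limsup_{t\to\infty}|S_t^\lambda f|=\infty$ almost everywhere. In particular, this happens for some $\lambda>0$ when $p=2-1/n$.
\end{theorem}

These results do not decide Tao's conjecture for the Laplacian, and they do not give the exact index of any single operator. Theorem A is used only in Corollary \ref{maincor}.

Both theorems will be deduced from necessary conditions for a maximal inequality on $\R^n$. For $\hat f\in C_0^\infty(\R^n)$, set
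\begin{align*}
\mathcal R_t^\lambda f(x)=\int\Big(1-\frac{P(\xi)}t\Big)_+^\lambda\hat f(\xi)e(x\cdot\xi)\,d\xi,
\end{align*}
and consider the estimate
\begin{align}\label{weak}
\big|\{x\in\R^n:\ \sup_{t>0}|\mathcal R_t^\lambda f(x)|>\alpha\}\big|\lesssim\alpha^{-p}\|f\|_p^p,\qquad\alpha>0.
\end{align}

\begin{proposition}\label{mainprop}
Let $1<p<2$ and $\lambda>0$, and suppose that (\ref{weak}) holds.
\begin{enumerate}
\item If $n\ge3$ and $P=P_m$, then $\lambda\ge(n-1)(\frac1p-\frac12)-\frac2{m+2}$.
\item If $n\ge11$ and $P$ is given by (\ref{quartic}), then $\lambda\ge(n-\frac{63}{22})(\frac1p-\frac12)-\frac{17}{88}$.
\end{enumerate}
\end{proposition}

As in \cite{tao1}, we let $t$ depend on the point $x$. For (1), we restrict the symbol to the hyperplane $\xi_n=1$. There the level sets are no longer dilates of each other. Each one is very flat along a certain ray, and the ray turns as $t$ varies. Hence for an open set of directions of $x$ we can choose $t$ so that the stationary point is highly degenerate. Lines in a surface play a related role in the counterexample of Rogers, Vargas and Vega \cite{rvv} for the nonelliptic Schr\"odinger equation.

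For (2), the coefficient $\frac12$ in (\ref{quartic}) makes the phase of the kernel quadratic in $\zeta$, up to an error of order eight. Varying $t$ then amounts to varying the time in a Schr\"odinger evolution. This lets us use Gauss sums in the manner of Bourgain \cite{bou}; see also Luc\`a and Rogers \cite{lr}.

\section{Preliminaries on transference and oscillatory integrals}

\subsection*{Reduction to the maximal inequality}
The first lemma combines Stein's maximal principle \cite{st2} with the easy direction of the transference theorem of Kenig and Tomas \cite{kt}.

\begin{lemma}\label{steinlemma}
Let $P$ be an elliptic symbol of order $m$, let $1<p<2$ and let $\lambda>0$. If (\ref{weak}) fails, then there is $f\in L^p(\T^n)$ such that $\limsup_{t\to\infty}|S_t^{\lambda'}f|=\infty$ almost everywhere for every $0\le\lambda'\le\lambda$.
\end{lemma}

\begin{proof}
Let $S_*^\lambda f=\sup_{t>0}|S_t^\lambda f|$. By continuity, the supremum may be taken over rational $t$. Suppose that for each $f\in L^p(\T^n)$ the function $S_*^\lambda f$ is finite on a set of positive measure. The operators commute with translations and $p\le2$, so \cite[Theorem 1]{st2} shows that $S_*^\lambda$ is of weak type $(p,p)$.

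Given $f$ on $\R^n$ with $\hat f\in C_0^\infty$, put $f_N(x)=\sum_{\nu\in\Z^n}f(N(x+\nu))$. Then $N^n\|f_N\|_{L^p(\T^n)}^p\to\|f\|_p^p$ as $N\to\infty$, and
\begin{align*}
S^\lambda_{N^mt}f_N(x/N)=N^{-n}\sum_\nu\Big(1-\frac{P(\nu/N)}t\Big)_+^\lambda\hat f(\nu/N)e(x\cdot\nu/N)
\end{align*}
is a Riemann sum converging to $\mathcal R_t^\lambda f(x)$. Fatou's lemma now gives (\ref{weak}), a contradiction.

Thus $S_*^\lambda f=\infty$ almost everywhere for some $f\in L^p(\T^n)$. For $0\le\lambda'<\lambda$ we have
\begin{align*}
S_t^\lambda f=c_{\lambda,\lambda'}\int_0^1(1-s)^{\lambda-\lambda'-1}s^{\lambda'}S_{st}^{\lambda'}f\,ds,
\end{align*}
so $S_*^{\lambda'}f=\infty$ at the same points. Since $S_t^{\lambda'}f$ is bounded when $t$ is bounded, the lemma follows.
\end{proof}

Next we pass to functions that are periodic in some of the variables, following the argument of de Leeuw \cite{dl}. Write $n=d+\ell$. Let $\sigma>0$, let $\hat g\in C_0^\infty(\R^d)$, and let $h$ be a trigonometric polynomial on $\T^\ell$. Define
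\begin{align}\label{Udef}
U_t(x,y)=\sum_{\nu\in\Z^\ell}\hat h(\nu)e(\nu\cdot y)\int_{\R^d}\Big(1-\frac{P(\xi,\sigma\nu)}t\Big)_+^\lambda\hat g(\xi)e(x\cdot\xi)\,d\xi.
\end{align}

\begin{lemma}\label{slicelemma}
If $\lambda>0$ and (\ref{weak}) holds, then
\begin{align*}
\big|\{(x,y)\in\R^d\times\T^\ell:\ \sup_{t>0}|U_t(x,y)|>\alpha\}\big|\lesssim\alpha^{-p}\|g\|_p^p\|h\|_p^p,
\end{align*}
with a constant independent of $\alpha$, $\sigma$, $g$ and $h$.
\end{lemma}

\begin{proof}
Fix $\psi$ with $\hat\psi\in C_0^\infty(\R^\ell)$ and $|\psi|\ge1$ on $[0,1]^\ell$. For an integer $N\ge1$ let $f_N(x,z)=g(x)h(\sigma z)\psi(\sigma z/N)$. Then
\begin{align*}
\|f_N\|_p^p\lesssim(N/\sigma)^\ell\|g\|_p^p\|h\|_p^p.
\end{align*}
Fix $t_0>0$. The multipliers $(1-P/t)_+^\lambda$ with $t\ge t_0$ are equicontinuous on compact sets. Hence, as $N\to\infty$,
\begin{align*}
\mathcal R_t^\lambda f_N(x,z)=\psi(\sigma z/N)U_t(x,\sigma z)+o(1)
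\end{align*}
uniformly in $x$, $z$ and $t\ge t_0$. For large $N$ we therefore have $\sup_t|\mathcal R_t^\lambda f_N(x,z)|>\alpha/2$ whenever $z\in[0,N/\sigma]^\ell$ and $\sup_{t\ge t_0}|U_t(x,\sigma z)|>\alpha$. Apply (\ref{weak}), divide by $(N/\sigma)^\ell$, and let $t_0\to0$.
\end{proof}

\subsection*{Three asymptotic formulas}
We will use the following standard expansions as $\Lambda\to\infty$; see \cite[Chapter VIII]{st3} and \cite[Section 2.8]{erd}.

Let $\omega$ be smooth and supported in a small cap of the sphere $S^D$, and let $V$ be a closed cap on a neighborhood of which $\omega=1$. Then for every $N$, uniformly in $w\in V$,
\begin{align}\label{sphere}
\int_{S^D}\omega(v)e\big(\pm\Lambda(1-v\cdot w)\big)\,dv=\Lambda^{-D/2}\Big(\sum_{j<N}c_j^\pm\Lambda^{-j}+O(\Lambda^{-N})\Big),
\end{align}
where $c_0^\pm\ne0$. When $D=0$, a cap is a single point and the integral equals $1$.

If $\chi$ ranges over a bounded subset of $C_0^\infty(\R)$, then uniformly in $\chi$,
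\begin{align}\label{edge}
\int s_+^\lambda\chi(s)e(\pm\Lambda s)\,ds=\Lambda^{-\lambda-1}\Big(\sum_{j<N}\tilde c_j^{\,\pm}\chi^{(j)}(0)\Lambda^{-j}+O(\Lambda^{-N})\Big),
\end{align}
where $\tilde c_0^{\,\pm}\ne0$.

Finally, let $k\ge2$ and $\chi\in C_0^\infty(\R)$. Suppose that the smooth real function $\varphi$ vanishes to order exactly $k$ at $r_0$ and has no other critical point in the support of $\chi$. Then
\begin{align}\label{degenerate}
\Lambda^{1/k}\int\chi(r)e(\Lambda\varphi(r))\,dr\longrightarrow c\,\chi(r_0),
\end{align}
where $c\ne0$ depends only on $k$ and $\varphi^{(k)}(r_0)$.

\section{Kernel estimates for a family of flat level sets}\label{flatsec}

In this section $P=P_m$, $d=n-1\ge2$, and $k=\mu+1=(m+2)/2$.

\subsection*{The level sets in a hyperplane}
We use coordinates
\begin{align*}
\xi'=r(\cos a,\,v\sin a),\qquad r>0,\quad0<a<\pi/2,\quad v\in S^{d-2}.
\end{align*}
Setting $\xi_n=1$ in (\ref{Pm}) and rescaling the variable of integration by $r$ gives
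\begin{align*}
P(\xi',1)=G(r,a):=A+\int_0^r(s-\cos a)^\mu s^{\mu-1}\,ds.
\end{align*}
Splitting the integral at $s=\cos a$, we obtain
\begin{align}\label{Gsplit}
G(r,a)=\tau(a)+(r-\cos a)^kH(r,a),
\end{align}
where
\begin{align*}
\tau(a)&=A+(-1)^\mu(\cos a)^m\int_0^1(1-s)^\mu s^{\mu-1}\,ds,\\
H(r,a)&=\int_0^1s^\mu\big((1-s)\cos a+sr\big)^{\mu-1}\,ds.
\end{align*}
Note that $H>0$ and $\tau'\ne0$. Also $\tau(a)=G(\cos a,a)>0$ by ellipticity.

Let $(r_*,a_*)=(1/2,\pi/3)$, so that $r_*=\cos a_*$. Since $k\ge2$, we have $\partial_aG(r_*,a_*)=\tau'(a_*)\ne0$. By the implicit function theorem, for $(r,b)$ near $(r_*,a_*)$ the equation $G(r,a)=\tau(b)$ has a unique solution $a=a(r,b)$ near $a_*$, and this solution is smooth. Define
\begin{align*}
\varphi_b(r)=r\sin\big(b-a(r,b)\big).
\end{align*}
The next lemma says that the level set $\{G=\tau(b)\}$ has contact of order $k$ with the cone $\{a=b\}$, for every $b$ in an interval.

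\begin{lemma}\label{contactlemma}
For $(r,b)$ in a sufficiently small neighborhood of $(r_*,a_*)$,
\begin{align*}
\varphi_b(r)=(r-\cos b)^k\Theta(r,b),
\end{align*}
where $\Theta$ is smooth and nonvanishing. Moreover, $\varphi_b'(r)\ne0$ there unless $r=\cos b$.
\end{lemma}

\begin{proof}
Write $a=a(r,b)$. By (\ref{Gsplit}), $\tau(b)-\tau(a)=(r-\cos a)^kH(r,a)$. The divided difference of $\tau$ is smooth and nonzero, so
\begin{align}\label{bminusa}
b-a=(r-\cos a)^k\Theta_1(r,b)
\end{align}
with $\Theta_1$ smooth and nonvanishing. It follows that
\begin{align*}
r-\cos b&=(r-\cos a)+(\cos a-\cos b)\\
&=(r-\cos a)\big(1+(r-\cos a)^{k-1}\Theta_2(r,b)\big)
\end{align*}
with $\Theta_2$ smooth. The last factor equals $1$ at $(r_*,a_*)$. Solving for $r-\cos a$ and substituting in (\ref{bminusa}) proves the first assertion. The second follows, after shrinking the neighborhood, from
\begin{align*}
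\varphi_b'(r)=(r-\cos b)^{k-1}\big(k\Theta+(r-\cos b)\partial_r\Theta\big).
\end{align*}
\end{proof}

\subsection*{A lower bound for the kernel}
Let $\chi(r,a)$ be smooth, equal to $1$ near $(r_*,a_*)$, and supported in a neighborhood of this point so small that $\partial_aG\ne0$ and the preceding discussion applies. Let $\omega$ and $V\subset S^{d-2}$ be as in (\ref{sphere}). Set
\begin{align}\label{gone}
\hat g(\xi')=\chi(r,a)\omega(v),\qquad K_t(x)=\int_{\R^d}\Big(1-\frac{P(\xi',1)}t\Big)_+^\lambda\hat g(\xi')e(x\cdot\xi')\,d\xi'.
\end{align}

\begin{proposition}\label{causticprop}
Let $\lambda>0$. For every $b$ sufficiently close to $a_*$ and every $w\in V$, the direction $\theta=(\sin b,-w\cos b)$ satisfies
\begin{align*}
\lim_{\Lambda\to\infty}\Lambda^{\lambda+\frac d2+\frac1k}\,|K_{\tau(b)}(\Lambda\theta)|>0.
\end{align*}
\end{proposition}

\begin{proof}
Fix $b$ and $w$, and observe that
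\begin{align*}
\theta\cdot\xi'=r\sin(b-a)+r\cos b\,\sin a\,(1-v\cdot w).
\end{align*}
We have $r\cos b\,\sin a\approx1$ on the support of $\chi$. Integrating first in $v$ and using (\ref{sphere}), we get
\begin{align}\label{expansion}
K_{\tau(b)}(\Lambda\theta)=\Lambda^{-\frac{d-2}2}\Big(\sum_{j<N}\Lambda^{-j}I_j(\Lambda)+O(\Lambda^{-N})\Big),
\end{align}
where
\begin{align*}
I_j(\Lambda)=\iint\big(\tau(b)-G(r,a)\big)_+^\lambda\chi_j(r,a)e\big(\Lambda r\sin(b-a)\big)\,da\,dr.
\end{align*}
Here each $\chi_j$ is a smooth multiple of $\chi$, and $\chi_0(\cos b,b)\ne0$.

In $I_j$, replace the variable $a$ by $s=r\sin(b-a)-\varphi_b(r)$. This is legitimate because $\partial_as=-r\cos(b-a)\ne0$. The function $\tau(b)-G$ vanishes exactly where $s=0$, and its derivative in $s$ does not vanish. It is therefore the product of $\pm s$ and a smooth positive function. By (\ref{edge}),
\begin{align*}
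I_j(\Lambda)=\Lambda^{-\lambda-1}\int\tilde\chi_j(r)e(\Lambda\varphi_b(r))\,dr+O(\Lambda^{-\lambda-2}),
\end{align*}
where $\tilde\chi_j\in C_0^\infty$ is supported near $r_*$ and $\tilde\chi_0(\cos b)\ne0$.

By Lemma \ref{contactlemma} and (\ref{degenerate}), $\Lambda^{\lambda+1+1/k}I_j(\Lambda)$ has a finite limit for each $j$, and the limit is nonzero for $j=0$. Taking $N>\lambda+2$ in (\ref{expansion}) completes the proof.
\end{proof}

\section{A fourth order symbol and an exponential sum estimate}\label{quarticsec}

In this section $P$ is given by (\ref{quartic}) and $d=n-9\ge2$.

\subsection*{The geometry of the symbol}

\begin{lemma}\label{convexlemma}
$P$ is an elliptic symbol whose Hessian is positive definite away from the origin. Consequently, $\{P=1\}$ has positive principal curvatures.
\end{lemma}

\begin{proof}
Let $X=(\xi,\zeta)$. Clearly $P(X)\ge|X|^4/2$. Given $Y=(Y_1,Y_2)\in\R^d\times\R^9$, put $a=\xi\cdot Y_1$ and $b=\zeta\cdot Y_2$. Then
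\begin{align*}
\langle\nabla^2P(X)Y,Y\rang&=T+8a^2+16ab+4b^2,\\
T&=4|\xi|^2|Y_1|^2+4|\xi|^2|Y_2|^2+4|\zeta|^2|Y_1|^2+2|\zeta|^2|Y_2|^2.
\end{align*}
We have both $T\ge2|X|^2|Y|^2$ and $T\ge4a^2+8|ab|+2b^2$. Averaging these two bounds gives
\begin{align*}
\langle\nabla^2P(X)Y,Y\rangle\ge|X|^2|Y|^2+10a^2-12|ab|+5b^2\ge|X|^2|Y|^2.
\end{align*}
\end{proof}

For $1\le R\le2$ and small $\zeta$, the equation $P(\xi,\zeta)=R^4$ is equivalent to $|\xi|=\kappa(R,\zeta)$, where
\begin{align*}
\kappa(R,\zeta)^2=\big(R^4+\tfrac12|\zeta|^4\big)^{1/2}-|\zeta|^2=\Big(R-\frac{|\zeta|^2}{2R}\Big)^2+O(|\zeta|^8).
\end{align*}
Since $\kappa$ is a smooth function of $R$ and $|\zeta|^2$, it follows that
\begin{align}\label{kappa}
\kappa(R,\zeta)=R-\frac{|\zeta|^2}{2R}+|\zeta|^8E(R,\zeta)
\end{align}
with $E$ smooth.

Let $\chi\in C_0^\infty((1/4,4))$ equal $1$ on $[1/2,3]$, let $\omega$ and $V\subset S^{d-1}$ be as in (\ref{sphere}), and set
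\begin{align}\label{gtwo}
\hat g(\xi)=\chi(|\xi|)\,\omega(\xi/|\xi|).
\end{align}

\begin{lemma}\label{kernellemma}
Let $\lambda>0$, $\gamma=\lambda+(d+1)/2$ and $N\ge1$. Uniformly for $x/|x|\in V$, $|x|\ge1$, $1\le R\le2$ and small $\zeta$,
\begin{multline*}
\int\Big(1-\frac{P(\xi,\zeta)}{R^4}\Big)_+^\lambda\hat g(\xi)e(x\cdot\xi)\,d\xi\\
=|x|^{-\gamma}e\big(|x|\kappa(R,\zeta)\big)\sum_{j<N}B_j(R,\zeta)|x|^{-j}+O(|x|^{-\gamma-N}),
\end{multline*}
where the $B_j$ are smooth and $B_0(R,0)\ne0$.
\end{lemma}

\begin{proof}
Use polar coordinates $\xi=rv$. By (\ref{sphere}), the integral in $v$ is $e(r|x|)(r|x|)^{-(d-1)/2}$ times an asymptotic series in $(r|x|)^{-1}$ with nonzero leading term. On the support of $\chi$, the function $1-P/R^4$ is the product of $\kappa(R,\zeta)-r$ and a smooth positive function of $(r,R,\zeta)$. Now apply (\ref{edge}) with $s=\kappa(R,\zeta)-r$.
\end{proof}

\subsection*{Large values of quadratic exponential sums}
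Fix a nonnegative $\Phi\in C_0^\infty(\R^\ell)$ supported in the unit ball, with $\int\Phi=1$. The next lemma is a smoothed version of the argument in \cite{bou}. We will need only the case $\ell=9$.

\begin{lemma}\label{gausslemma}
There are constants $c_0,c_1>0$ with the following property. Let $J$ be a large integer and let $M=c_0J^{\ell+1}$. Then there is a set $Y\subset\T^\ell$ with $|Y|\ge1/2$, and for each $y\in Y$ an integer $q\approx J^\ell$, such that
\begin{align*}
\Big|\sum_{\nu\in\Z^\ell}W(\nu/M)\,e\Big(\nu\cdot y-\frac aq|\nu|^2\Big)\Big|\gtrsim(MJ)^{\ell/2}
\end{align*}
for every integer $a$ coprime to $q$ and every $W$ supported in the unit ball with $\|W-\Phi\|_{C^{\ell+1}}\le c_1$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, for every $y$ there are $1\le q_0\le J^\ell$ and $b_0\in\Z^\ell$ with $|q_0y-b_0|_\infty\le1/J$. For fixed $q_0$, the points $y\in\T^\ell$ satisfying such an inequality form a set of measure $(2/J)^\ell$. Hence on a set $Y$ of measure at least $1/2$ we have $q_0\ge2^{-\ell-1}J^\ell$. For $y\in Y$ put $q=4q_0$ and $b_1=4b_0$. Then
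\begin{align}\label{dirichlet}
M|y-b_1/q|_\infty\le2^{\ell+1}c_0.
\end{align}

Expand the $q$-periodic function $\nu\mapsto e(-a|\nu|^2/q)$ in a finite Fourier series and apply Poisson summation. The sum in the lemma becomes
\begin{align}\label{poisson}
\Big(\frac Mq\Big)^\ell\sum_{b\in\Z^\ell}\mathcal G(b)\,\widehat W\big(M(b/q-y)\big),\qquad\mathcal G(b)=\prod_{i=1}^\ell\sum_{r=1}^qe\Big(\frac{b^{(i)}r-ar^2}q\Big),
\end{align}
where $b=(b^{(1)},\dots,b^{(\ell)})$. Since $4\mid q$ and $(a,q)=1$, the squared modulus of the $i$th factor of $\mathcal G(b)$ is
\begin{align*}
q\sum_{j\in\{0,q/2\}}e\Big(\frac{b^{(i)}j-aj^2}q\Big)=q\big(1+(-1)^{b^{(i)}}\big).
\end{align*}
Thus $|\mathcal G(b)|\le(2q)^{\ell/2}$ for all $b$, with equality when $b=b_1$.

If $c_0$ and $c_1$ are small, then (\ref{dirichlet}) gives $|\widehat W(M(b_1/q-y))|\ge1/2$. For $b\ne b_1$ and $J$ large, we have $M|b/q-y|\gtrsim J|b-b_1|$. As $|\widehat W(z)|\lesssim|z|^{-\ell-1}$, it follows that
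\begin{align*}
\sum_{b\ne b_1}\big|\widehat W\big(M(b/q-y)\big)\big|\lesssim J^{-\ell-1}.
\end{align*}
So the term $b=b_1$ dominates (\ref{poisson}), which has modulus $\gtrsim M^\ell q^{-\ell/2}\approx(MJ)^{\ell/2}$.
\end{proof}

\section{Proof of the main theorems}

We now insert the lower bounds of Sections \ref{flatsec} and \ref{quarticsec} into Lemma \ref{slicelemma}. Throughout this section, $u=1/p-1/2$.

\begin{proof}[Proof of Proposition \ref{mainprop}, part (1)]
In (\ref{Udef}) take $d=n-1$, $\ell=1$, $\sigma=1$, $h(y)=e(y)$, and $g$ as in (\ref{gone}). Then $|U_t(x,y)|=|K_t(x)|$. By Lemma \ref{slicelemma}, the function $K^*=\sup_{t>0}|K_t|$ belongs to $L^{p,\infty}(\R^d)$.

Let $\gamma=\lambda+d/2+1/k$. The directions $\theta$ in Proposition \ref{causticprop} fill a subset of $S^{d-1}$ with nonempty interior. Hence there are constants $c,\Lambda_0>0$ and a set of directions of positive measure on which
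\begin{align*}
K^*(\Lambda\theta)>c\Lambda^{-\gamma}\qquad\text{for all }\Lambda\ge\Lambda_0.
\end{align*}
For large $\Lambda$, the set $\{K^*>c\Lambda^{-\gamma}\}$ therefore has measure $\gtrsim\Lambda^d$. This is compatible with $K^*\in L^{p,\infty}$ only if $\gamma p\ge d$. Equivalently,
\begin{align*}
\lambda\ge du-\frac1k=(n-1)u-\frac2{m+2}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}, part (2)]
Take $d=n-9$, $\ell=9$, and $g$ as in (\ref{gtwo}). Fix $0<\eta<1$. Implicit constants may now depend on $\eta$. For a large integer $J$, set
\begin{align*}
M=c_0J^{10},\qquad L=J^{\frac{44}3+\eta},\qquad\sigma^2=J^{\frac\eta2-9}L^{-1},\qquad\beta=M\sigma.
\end{align*}
Then $\beta^2=c_0^2J^{11+\eta/2}L^{-1}$, so
\begin{align}\label{small}
L\beta^8=c_0^8J^{44+2\eta}L^{-3}=c_0^8J^{-\eta}.
\end{align}
In particular $\beta\to0$ as $J\to\infty$. Let
\begin{align*}
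h(y)=\sum_{\nu\in\Z^9}\Phi(\nu/M)e(\nu\cdot y).
\end{align*}
By Poisson summation, $\|h\|_p\lesssim M^{9-9/p}=M^{9/2-9u}$.

Suppose that $x/|x|\in V$, $L\le|x|\le2L$ and $1\le R\le2$. We apply Lemma \ref{kernellemma} with $\zeta=\sigma\nu$ and $N=7$, noting that $M^9L^{-7}\lesssim1$. With $\gamma=\lambda+(d+1)/2$, and using (\ref{kappa}), we obtain
\begin{multline}\label{Uexp}
U_{R^4}(x,y)=|x|^{-\gamma}e(R|x|)B_0(R,0)\sum_\nu W(\nu/M)\,e\Big(\nu\cdot y-\frac{|x|\sigma^2}{2R}|\nu|^2\Big)\\
+O(L^{-\gamma}),
\end{multline}
where
\begin{align*}
W(z)=\Phi(z)\,e\big(|x|\beta^8|z|^8E(R,\beta z)\big)\sum_{j<7}\frac{B_j(R,\beta z)}{B_0(R,0)}|x|^{-j}.
\end{align*}
By (\ref{small}), $\|W-\Phi\|_{C^{10}}\to0$ as $J\to\infty$, uniformly in $x$ and $R$.

Now let $y\in Y$, and let $q\approx J^9$ be the integer given by Lemma \ref{gausslemma}. Put $X=q|x|\sigma^2/4$, so that $X\approx J^{\eta/2}$. By Chebyshev's estimate, $[X,2X]$ contains $\gtrsim X/\log X$ primes, whereas $q$ has only $O(\log J)$ prime factors. For large $J$ we may thus choose $a\in[X,2X]$ coprime to $q$. Then $R=2X/a$ lies in $[1,2]$ and satisfies
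\begin{align*}
\frac{|x|\sigma^2}{2R}=\frac aq.
\end{align*}
With this choice of $R$, Lemma \ref{gausslemma} and (\ref{Uexp}) give
\begin{align*}
\sup_{t>0}|U_t(x,y)|\gtrsim L^{-\gamma}(MJ)^{9/2}.
\end{align*}

This bound holds on a subset of $\R^d\times\T^9$ of measure $\gtrsim L^d$. By Lemma \ref{slicelemma},
\begin{align*}
L^{d/p-\gamma}(MJ)^{9/2}\lesssim M^{9/2-9u},
\end{align*}
that is, $L^{du-\frac12-\lambda}J^{\frac92+90u}\lesssim1$. Letting $J\to\infty$ and then $\eta\to0$, we conclude that
\begin{align*}
\lambda\ge(n-9)u-\frac12+\frac3{44}\Big(\frac92+90u\Big)=\Big(n-\frac{63}{22}\Big)u-\frac{17}{88}.
\end{align*}
\end{proof}

\begin{proof}[Proof that Proposition \ref{mainprop} implies Theorems \ref{mainthm} and \ref{quarticthm}]
Let $\lambda\ge0$ be in the range stated in either theorem, and choose $\lambda_1>\lambda$ in the same range. By Proposition \ref{mainprop}, the estimate (\ref{weak}) fails for the order $\lambda_1$. Lemma \ref{steinlemma} then provides $f\in L^p(\T^n)$ with $\limsup_{t\to\infty}|S_t^\lambda f|=\infty$ almost everywhere.

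The geometric assertions of Theorem \ref{quarticthm} are Lemma \ref{convexlemma}. Finally, if $p=2-1/n$ then $u=1/(4n-2)$, and the right side of (\ref{quarticindex}) equals
\begin{align*}
\frac{20n-218}{88(4n-2)},
\end{align*}
which is positive for $n\ge11$.
\end{proof}

\end{document}
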